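\documentclass[10pt,oneside,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Hs}{{\mathcal{H}^s}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\intpi}{\int_{-\pi/4}^{\pi/4}}
\newcommand{\tF}{\widetilde F}

\title[Short proofs for resonant systems]{Short proofs for the resonant systems of the
one-dimensional nonlinear Schr\"odinger equation with harmonic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 34C29; 37K06}

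\begin{document}

\begin{abstract}
We give short proofs of the main results of Fennell on the resonant systems of the
one-dimensional NLS with harmonic trapping. The approximation theorem is obtained by writing
the two Duhamel formulas as integrals over the same strip and subtracting them. The
representations of the quintic and cubic Hamiltonians as averages over rotations are two
cases of one identity for the oscillator on $\R^3$. The Gaussian decay and analyticity of
$L^2$ stationary waves follow from the inverse function theorem, without exponential weights
or refined Strichartz estimates.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Small solutions of a nonlinear Schr\"odinger equation (NLS) are often governed, for a long
time, by the resonant part of the nonlinearity. The continuous resonant equation (CR) was
derived in this way from the cubic NLS on a large two-dimensional torus \cite{FGH}. It also
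describes the cubic NLS in a planar harmonic trap \cite{GHT}, and resonant systems of the
same kind give the asymptotics of partially trapped solutions \cite{HT}.

Fennell \cite{Fen} developed the theory in one space dimension. His main approximation
theorem compares the trapped NLS with its resonant system. He then writes the quintic and
cubic resonant Hamiltonians as averages over rotations of $\R^3$, deduces their symmetries,
sharp bounds and global wellposedness, and proves that all stationary waves in $L^2$ are
analytic and have Gaussian decay. Here we prove all of these results by shorter arguments.
Apart from a slightly better bound in the approximation theorem, the statements are his. No
result of \cite{Fen} is used in the proofs.

\subsection{Presentation of the equations}

Let $H=-\partial_x^2+x^2$ and let $k\geq1$ be an integer. The trapped NLS on $\R$ is
\begin{equation}\label{nls}
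 iu_t+Hu=|u|^{2k}u .
\end{equation}
In terms of $v(t)=e^{-itH}u(t)$ it becomes
\begin{equation}\label{profile}
 iv_t=N_t(v),\qquad N_t(f)=e^{-itH}\big(|e^{itH}f|^{2k}e^{itH}f\big).
\end{equation}
Averaging the right hand side in time gives the resonant equation,
\begin{equation}\label{res}
 iw_t=\T(w),\qquad \T(f)=\frac2\pi\intpi N_r(f)\,dr .
\end{equation}
Up to a constant change of time scale, its Hamiltonian is
$\Ham_{2k+2}(f)=\E_{2k+2}(f,\dots,f)$, where
\begin{equation}\label{E}
 \E_{2k+2}(f_1,\dots,f_{2k+2})=\frac2\pi\intpi\int_\R\,
 \prod_{j=1}^{k+1}(e^{itH}f_j)\,\overline{(e^{itH}f_{k+1+j})}\;dx\,dt .
\end{equation}
The cubic case is $k=1$ and the quintic case is $k=2$.

\subsection{Obtained results}

\subsubsection{An approximation theorem}

Let $\|f\|_{\Hs}=\|H^{s/2}f\|_{L^2}$. For $s>1/2$ the space $\Hs$ is an algebra, and we
write $K=K(k,s)$ for the best constant in
\begin{equation}\label{alg}
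 \|f_1\cdots f_{2k+1}\|_{\Hs}\leq K\,\|f_1\|_{\Hs}\cdots\|f_{2k+1}\|_{\Hs}.
\end{equation}

\begin{thm*}[Theorem \ref{thm:approx}]
Let $k\geq1$ and $s>1/2$. If $u$ and $w$ solve \eqref{nls} and \eqref{res} with the same
initial data, and both have $\Hs$ norm at most $\epsilon$ on $[0,T]$, then on that interval
\begin{equation}\label{fenbound}
 \|u(t)-e^{itH}w(t)\|_{\Hs}\leq
 \big((2k+1)K^2t\,\epsilon^{4k+1}+K\epsilon^{2k+1}\big)
 \exp\big((2k+1)Kt\,\epsilon^{2k}\big).
\end{equation}
The error is thus $O(\epsilon^{2k+1})$ for $t\lesssim\epsilon^{-2k}$.
\end{thm*}

This is \cite[Theorem 2.3]{Fen}. There $K$ is tacitly taken to be $1$, which amounts to
multiplying the norm by $K^{1/(2k)}$. Remark \ref{rem:K} shows that for the unscaled norm
the constant cannot be omitted.

The proof in \cite{Fen}, like its model \cite[Theorem 3.1]{GHT}, expands $N_t-\T$ in a
multiple Hermite series, integrates each term by parts in time, and sums the series again.
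One may instead adapt the classical proofs of periodic averaging. These construct a
near-identity change of variables, or first prove a lemma on $\int(N_r-\T)\,dr$ by cutting
time into periods; see \cite[Chapter 2]{SVM} and \cite[Section 2.2]{Wri}. Our proof has none
of these steps: we subtract two double integrals and apply Gronwall's inequality. The idea of
averaging over a moving window is not new. It underlies the local averages of Eckhaus
\cite[Chapter 4]{SVM} and the time-delay method of Fridman and Zhang \cite{FZ}. Our argument
is a streamlined form of it, in which no intermediate function or equation appears.

\subsubsection{Representation formulas for the Hamiltonians}

For $a\in\R^3\setminus\{0\}$ let $R_a(\theta)$ be the rotation by $\theta$ about the axis
$\R a$, and let
\[
 P_aF=\frac1{2\pi}\int_0^{2\pi}F\circ R_a(\theta)\,d\theta .
\]
This is the orthogonal projection of $L^2(\R^3)$ onto the functions invariant under these
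rotations. Put $G(x)=e^{-x^2/2}$.

\begin{thm*}[Theorem \ref{thm:rep}]
For $f_j\in L^2(\R)$,
\begin{align}
 \E_6(f_1,\dots,f_6)&=\frac1{\pi\sqrt3}
 \big\langle P_{(1,1,1)}(f_1\otimes f_2\otimes f_3),\,f_4\otimes f_5\otimes f_6\big\rangle,
 \label{rep6}\\
 \E_4(f_1,\dots,f_4)&=\frac1{\pi\sqrt2}
 \big\langle P_{(0,1,1)}(G\otimes f_1\otimes f_2),\,G\otimes f_3\otimes f_4\big\rangle.
 \label{rep4}
\end{align}
\end{thm*}

These are the formulas of \cite[Theorems 3.7 and 4.4]{Fen}. They are reached there by two
separate chains of oscillatory integrals and changes of variables. Through the lens
transform, \eqref{rep6} is equivalent to an identity of Hundertmark and Zharnitsky
\cite{HZ}, to whom the use of tensor products and projections is due. Gon\c{c}alves
\cite{Gon} recovered the projection property from Hermite expansions and generating
functions.

We obtain both formulas from the fact that the Laguerre polynomials all equal $1$ at the
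origin. The coordinates involved are the centre-of-mass and relative coordinates, which are
standard for trapped particles with contact interactions \cite{BERW}. The symmetries, the
sharp $L^2$ bounds and global wellposedness follow in Corollaries
\ref{cor:sym}--\ref{cor:gwp}.

\subsubsection{Stationary waves}

\begin{thm*}[Theorem \ref{thm:waves}]
If $\psi\in L^2$ is a stationary wave of the cubic or quintic resonant equation, then
$e^{\alpha x^2}\psi$ and $e^{\alpha x^2}\widehat\psi$ are bounded for some $\alpha>0$, and
$\psi$ extends to an entire function.
\end{thm*}

This is \cite[Corollary 3.18 and Theorem 4.13]{Fen}, and it is here that the saving is
largest. The earlier proofs known to us, in \cite{Fen} and, for the quintic case, in
\cite{FS}, use the method developed in \cite{HL,EHL}. That method needs a transfer inequality
for truncated exponential weights, a refined Strichartz estimate, and a continuity argument
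in the truncation parameter. The cubic case in \cite{Fen} also needs an auxiliary family of
functionals.

We observe instead that, near $\psi$, a stationary wave of the same frequency is an analytic
function of finitely many of its Hermite coefficients. Along the orbit $e^{itH}\psi$ these
coefficients are exponentials in $t$. The orbit is therefore analytic, and this forces the
decay. Deducing regularity from a symmetry and the implicit function theorem is the
parameter trick of Angenent \cite{Ang}; see also Dancer \cite{Dan} for equivariant
equations. Deducing decay from the analyticity of a group orbit goes back to Combes and
Thomas \cite{CT}.

\subsection{Plan of the article}

Section 2 contains the proof of the approximation theorem, for every $k$. Section 3 treats
the quintic and cubic equations together, and does not depend on that theorem.

\subsection{Notations and conventions}

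\begin{itemize}
\item We write $\jap{f,g}=\int f\overline g$, $\|f\|=\|f\|_{L^2}$,
$\jap x=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$.
\item The norms of $L^{2,\sigma}$ and $H^\sigma$ are $\|\jap x^\sigma f\|$ and
$\|\jap\xi^\sigma\widehat f\,\|$.
\item The Hermite functions $\phi_n$, $n\geq0$, are the real orthonormal basis of $L^2(\R)$
with $H\phi_n=(2n+1)\phi_n$. The quotient $\phi_n/G$ is a polynomial of degree $n$, and
$\phi_n(-x)=(-1)^n\phi_n(x)$, $\widehat\phi_n=(-i)^n\phi_n$. For the classical facts on
Hermite and Laguerre functions we refer to \cite[Chapter 1]{Tha}.
\item A solution in a space $X$ is a continuous $X$-valued function satisfying Duhamel's
formula.
\end{itemize}

\section{An approximation theorem}

We need two facts about the linear problem. The first is the norm equivalence
$\|f\|_{\Hs}\sim\|f\|_{H^s}+\|f\|_{L^{2,s}}$ for $s\geq0$ \cite[Lemma 2.4]{YZ}. It implies
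\eqref{alg}, because $H^s$ is an algebra embedded in $L^\infty$ when $s>1/2$. The second is
the identity
\begin{equation}\label{half}
 (e^{i\pi H/2}f)(x)=if(-x),
\end{equation}
which holds for each $\phi_n$ and hence for all $f$. The map \eqref{half} commutes with
$f\mapsto|f|^{2k}f$. So $N_t$ has period $\pi/2$, and $\T$ is its mean over \emph{any}
interval of that length.

\begin{thm}\label{thm:approx}
Let $k\geq1$ and $s>1/2$. Let $u$ and $w$ be solutions in $\Hs$ of \eqref{nls} and
\eqref{res} with $u(0)=w(0)=u_0$, and assume that
$\|u(t)\|_{\Hs},\|w(t)\|_{\Hs}\leq\epsilon$ on $[0,T]$. Set $M=K\epsilon^{2k+1}$ and
$\Lambda=(2k+1)K\epsilon^{2k}$. Then for $0\leq t\leq T$,
\[
 \|u(t)-e^{itH}w(t)\|_{\Hs}\leq\frac\pi8M\,(3e^{\Lambda t}-1)\leq M(1+\Lambda t)e^{\Lambda t},
\]
and the last expression is the right hand side of \eqref{fenbound}.
\end{thm}

\begin{proof}
Complex conjugation and $e^{itH}$ are isometries of $\Hs$. The quantity to be bounded is
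therefore $d(t)=\|v(t)-w(t)\|_{\Hs}$. By \eqref{alg}, on the ball of radius $\epsilon$ each
$N_r$ is bounded by $M$ and is $\Lambda$-Lipschitz. In particular $\|w_t\|_{\Hs}\leq M$.

Let $h=\pi/4$. We integrate \eqref{profile}, inserting a dummy average, and we integrate
\eqref{res}, centring the average at the current time:
\begin{align*}
 i(v(t)-u_0)&=\frac1{2h}\int_0^t\int_{r-h}^{r+h}N_r(v(r))\,dr'\,dr,\\
 i(w(t)-u_0)&=\frac1{2h}\int_0^t\int_{r'-h}^{r'+h}N_r(w(r'))\,dr\,dr'.
\end{align*}
Inside the square $[0,t]^2$ both domains of integration equal the strip $|r-r'|\leq h$, and
there the integrands differ in norm by at most
\[
 \Lambda\|v(r)-w(r')\|_{\Hs}\leq\Lambda\big(d(r)+M|r-r'|\big).
\]
Outside the square each domain is contained in two triangles of area $h^2/2$, and the
integrands are bounded by $M$. Subtracting the two formulas thus gives
\[
 d(t)\leq hM+\Lambda\int_0^t\Big(d(r)+\frac{hM}2\Big)dr .
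\]
Gronwall's inequality for $d+hM/2$ yields $d(t)+hM/2\leq\frac32hMe^{\Lambda t}$, which is
the first bound. The second follows from $e^x-1\leq xe^x$ and $\pi\leq4$.
\end{proof}

\begin{rem}\label{rem:K}
For large $s$, \eqref{fenbound} is false if $K$ is replaced by $1$ and the norm is not
rescaled. Indeed $\jap{N_r(\phi_0),\phi_2}=\kappa e^{-4ir}$, where
$\kappa=\int\phi_0^{2k+1}\phi_2$ is a nonzero multiple of
$\int(2x^2-1)e^{-(k+1)x^2}dx\neq0$. Hence $\jap{\T(\phi_0),\phi_2}=0$. Take
$u_0=\delta\phi_0$, $\epsilon=2\delta$ and $T=\pi/4$. For small $\delta$, Picard iteration
gives solutions $v,w=u_0+O(\delta^{2k+1})$ on $[0,T]$, and so
\[
 d(T)\geq5^{s/2}|\jap{v(T)-w(T),\phi_2}|
 =\tfrac12\,5^{s/2}|\kappa|\,\delta^{2k+1}+O(\delta^{4k+1}).
\]
As $\delta\to0$, the bound with $K=1$ would force $5^{s/2}|\kappa|\leq2^{2k+2}$. The same
example shows that the power $\epsilon^{2k+1}$ is optimal.
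\end{rem}

\section{The quintic and cubic resonant equations}

From now on $k\in\{1,2\}$ and $\E=\E_{2k+2}$. To the arguments $f_1,\dots,f_{2k+2}$ of $\E$
we attach a vector and two functions on $\R^3$:
\begin{align*}
 k=2:&& a&=(1,1,1),& F&=f_1\otimes f_2\otimes f_3,& \tF&=f_4\otimes f_5\otimes f_6;\\
 k=1:&& a&=(0,1,1),& F&=G\otimes f_1\otimes f_2,& \tF&=G\otimes f_3\otimes f_4.
\end{align*}

\subsection{Representations of the Hamiltonians}

\begin{thm}\label{thm:rep}
For $f_j\in L^2(\R)$ the integral \eqref{E} converges absolutely, and
\begin{equation}\label{rep}
 \E(f_1,\dots,f_{2k+2})=\frac1{\pi|a|}\jap{P_aF,\tF}.
\end{equation}
\end{thm}

\begin{proof}
Suppose first that the $f_j$ are finite combinations of Hermite functions. Let
$H_3=-\Delta+|x|^2$ on $\R^3$. Its flow acts on a tensor product factor by factor, and
$(e^{itH}G)(0)=e^{it}$ has modulus one. So in both cases, with $e=a/|a|$ and $y=|a|x$ in
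\eqref{E}, the claim reads
\begin{equation}\label{trace}
 \frac2\pi\intpi\int_\R(e^{itH_3}F)(ye)\,\overline{(e^{itH_3}\tF)(ye)}\,dy\,dt
 =\frac1\pi\jap{P_aF,\tF}.
\end{equation}
We prove \eqref{trace} whenever $F$ and $\tF$ are polynomials times $e^{-|x|^2/2}$.

Rotations about $e$ commute with $H_3$ and fix the points $ye$. Hence neither side changes
if we replace $F,\tF$ by $P_aF,P_a\tF$, and we may assume that both are invariant. An
invariant polynomial is a polynomial in $y=x\cdot e$ and $\rho^2=|x|^2-y^2$. It therefore
suffices to take $F$ and $\tF$ among the functions
\[
 \Phi_{m,n}=\pi^{-1/2}L_m(\rho^2)e^{-\rho^2/2}\,\phi_n(y),\qquad m,n\geq0,
\]
where $L_m$ is the Laguerre polynomial of degree $m$. The first factor is the $m$th
normalized radial eigenfunction of the planar oscillator, with eigenvalue $4m+2$. So the
$\Phi_{m,n}$ are orthonormal, and since $L_m(0)=1$,
\[
 (e^{itH_3}\Phi_{m,n})(ye)=\pi^{-1/2}e^{i(4m+2n+3)t}\phi_n(y).
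\]
These functions have squared norm $1/\pi$ for the measure $\frac2\pi\,dy\,dt$. They are
orthogonal in $y$ if the indices $n$ differ, and in $t$ if only the indices $m$ differ. This
proves \eqref{trace}.

Taking all $f_j$ equal, we get $\|e^{itH}f\|_{L^{2k+2}([-\pi/4,\pi/4]\times\R)}\lesssim\|f\|$
on a dense subspace of $L^2$, and then on $L^2$ by Fatou's lemma. By H\"older's inequality
\eqref{E} converges absolutely and is continuous on $(L^2)^{2k+2}$, so \eqref{rep} extends
by density.
\end{proof}

We can now define a bounded real-multilinear operator on $L^2$ by
\[
 \jap{\T(f_1,\dots,f_{2k+1}),g}=\E(f_1,\dots,f_{2k+1},g).
\]
The map $\T(f)=\T(f,\dots,f)$ extends the right hand side of \eqref{res} to $L^2$.

\subsection{Symmetries of the Hamiltonians}

\begin{corr}\label{cor:sym}
The functional $\E$ is unchanged when one of the following unitary maps $U$ is applied to
all of its arguments: multiplication by $e^{i\lambda}$ or $e^{i\lambda x}$, a translation,
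$e^{i\lambda H}$, or the Fourier transform. For $k=2$ the same holds for multiplication by
$e^{i\lambda x^2}$, for $e^{i\lambda\Delta}$, and for $L^2$ scaling. Here $\lambda\in\R$. In
each case $\T(Uf)=U\T(f)$.
\end{corr}

\begin{proof}
Constant phases cancel in \eqref{E}. By \eqref{half} the inner integral in \eqref{E} has
period $\pi/2$. This gives invariance under $e^{i\lambda H}$, and so under the Fourier
transform, which equals $e^{i\pi/4}e^{-i\pi H/4}$. The remaining maps act on $F$ and $\tF$
by multiplication by $e^{i\lambda a\cdot x}$, by translation along $a$ and, for $k=2$, by
$e^{i\lambda|x|^2}$, $e^{i\lambda\Delta}$ and scaling on $\R^3$. All of these are unitary
and commute with $P_a$. The last assertion follows by duality.
\end{proof}

\subsection{Boundedness of the functionals and wellposedness of Hamilton's equations}

For $k=2$ the next result is the sharp Strichartz inequality of \cite{Fos,HZ}.

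\begin{corr}\label{cor:sharp}
We have
\[
 |\E_6(f_1,\dots,f_6)|\leq\frac1{\pi\sqrt3}\prod_{j=1}^6\|f_j\|,\qquad
 |\E_4(f_1,\dots,f_4)|\leq\frac1{\sqrt{2\pi}}\prod_{j=1}^4\|f_j\|.
\]
For nonzero $f_j$, equality holds exactly when they are all multiples of one Gaussian
$e^{-\alpha x^2+\beta x}$, where $\beta\in\C$, and $\operatorname{Re}\alpha>0$ if $k=2$,
while $\alpha=1/2$ if $k=1$.
\end{corr}

\begin{proof}
The bounds follow from \eqref{rep} and $\|G\|^2=\sqrt\pi$. Equality means that $P_aF=F$ and
that $\tF$ is a multiple of $F$. For the stated Gaussians both $F$ and $\tF$ are multiples of
$e^{-\alpha|x|^2+\beta a\cdot x}$, so equality holds.

Conversely, assume equality. For $k=2$ the rotation $R_a(2\pi/3)$ permutes the coordinates
cyclically, and for $k=1$ we have $R_a(\pi)x=(-x_1,x_3,x_2)$. Hence all the $f_j$ are
multiples of one function $f$. Moreover $(a\times x)\cdot\nabla F=0$ in the sense of
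distributions. For $k=2$ this says
\[
 \big[(x_3-x_2)\partial_1+(x_1-x_3)\partial_2+(x_2-x_1)\partial_3\big]f(x_1)f(x_2)f(x_3)=0 .
\]
Testing in $(x_2,x_3)$ against a function $\chi\in C_c^\infty(\R^2)$ with
$\iint(x_3-x_2)f(x_2)f(x_3)\chi\neq0$, we get $f'=(\beta-2\alpha x)f$ for some constants
$\alpha,\beta$. For $k=1$ it says $(xG)\otimes(g\otimes f-f\otimes g)=0$ with $g=f'+xf$, so
$f'=(\beta-x)f$. Solving these equations in $L^2$ gives the result.
\end{proof}

\begin{corr}\label{cor:gwp}
Equation \eqref{res} is globally wellposed in $L^{2,\sigma}$ and in $H^\sigma$ for every
$\sigma\geq0$.
\end{corr}

\begin{proof}
On $\R^3$ the weight $\jap x^\sigma$ commutes with $P_a$, and
$\jap{x_3}^\sigma\leq\jap x^\sigma\lesssim\sum_j\jap{x_j}^\sigma$. Thus
$\|\jap{x_3}^\sigma P_aF\|\lesssim\sum_j\|\jap{x_j}^\sigma F\|$, and \eqref{rep} gives, by
duality,
\[
 \|\T(f_1,\dots,f_{2k+1})\|_{L^{2,\sigma}}\lesssim
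 \sum_j\|f_j\|_{L^{2,\sigma}}\prod_{l\neq j}\|f_l\| .
\]
So $\T$ is Lipschitz on bounded subsets of $L^{2,\sigma}$, and Picard's theorem applies.
Since $\jap{\T(w),w}$ is real, $\|w\|$ is conserved. Then
$\|w_t\|_{L^{2,\sigma}}\lesssim\|w(0)\|^{2k}\|w\|_{L^{2,\sigma}}$, which rules out blow-up.
The Fourier transform carries the result to $H^\sigma$.
\end{proof}

\subsection{Analysis of the stationary waves}

A function $\psi$ is a stationary wave of frequency $\omega$ if $e^{-i\omega t}\psi$ solves
\eqref{res}, that is, if $\T(\psi)=\omega\psi$. When $\psi\neq0$ we have
$\omega=\Ham_{2k+2}(\psi)/\|\psi\|^2>0$.

Every Hermite function is a stationary wave. Indeed, applying $e^{i\lambda H}$ to all the
arguments multiplies $\E(\phi_n,\dots,\phi_n,\phi_m)$ by $e^{2i\lambda(n-m)}$, so by
Corollary \ref{cor:sym} this number vanishes unless $m=n$.

For general stationary waves we use two classical results. The first is Mehler's formula on
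the diagonal,
\begin{equation}\label{mehler}
 \sum_{n\geq0}z^n\phi_n(x)^2=\frac1{\sqrt{\pi(1-z^2)}}\exp\Big(-\frac{1-z}{1+z}\,x^2\Big),
 \qquad0\leq z<1 .
\end{equation}
The second is the analytic inverse function theorem \cite[Chapter 4]{BT}: a real analytic
map between Banach spaces, whose derivative at a point has a bounded inverse, has a real
analytic inverse near that point.

We regard $L^2$ as a real Banach space. Then $\T$ is a continuous polynomial map. In
particular it is real analytic, and its derivative
\[
 D\T(f)\eta=\T(\eta,f,\dots,f)+\dots+\T(f,\dots,f,\eta)
\]
depends continuously on $f$ in the operator norm. Let $Q_m$ be the orthogonal projection
onto the closed span of $\{\phi_n:n\geq m\}$.

\begin{lemma}\label{lem:tail}
For every $f\in L^2$ we have $\|Q_mD\T(f)\|_{L^2\to L^2}\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By continuity in $f$, we may assume that $f$ is a finite combination of Hermite functions.
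Then $|e^{itH}f|^{2k}\leq C_f\,G$ for all $t$. Put $\gamma_n=\|G\phi_n\|^2$. By \eqref{E}
and the Cauchy--Schwarz inequality,
\[
 |\jap{D\T(f)\eta,g}|^2\leq C_f'\|\eta\|^2\,\frac1\pi\int_{-\pi/2}^{\pi/2}\|Ge^{itH}g\|^2dt
 =C_f'\|\eta\|^2\sum_n\gamma_n|\jap{g,\phi_n}|^2 .
\]
Here we enlarged the time interval to make the functions $e^{i(2n+1)t}$ orthogonal. It
follows that $\|Q_mD\T(f)\|^2\leq C_f'\sup_{n\geq m}\gamma_n$. Integrating \eqref{mehler}
against $e^{-x^2}$ gives $\sum\gamma_nz^n=(2-2z)^{-1/2}$, and so
$\gamma_n=2^{-1/2}4^{-n}\binom{2n}n\to0$.
\end{proof}

\begin{thm}\label{thm:waves}
Suppose that $\psi\in L^2$ and $\T(\psi)=\omega\psi$. Then there are $C,\alpha>0$ such that
$|\psi(x)|+|\widehat\psi(x)|\leq Ce^{-\alpha x^2}$ almost everywhere, and $\psi$ extends to
an entire function.
\end{thm}

\begin{proof}
We may assume that $\psi\neq0$, so that $\omega>0$. Write $\psi=\sum c_n\phi_n$. By Lemma
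\ref{lem:tail} there is $m$ with $\|Q_mD\T(\psi)\|<\omega$. The derivative at $\psi$ of the
polynomial map
\[
 \Psi(f)=f-\omega^{-1}Q_m\T(f)
\]
is then invertible, so $\Psi$ has a real analytic inverse near $\psi$. By Corollary
\ref{cor:sym}, $e^{itH}\psi$ is again a stationary wave of frequency $\omega$. Hence
\[
 \Psi(e^{itH}\psi)=(1-Q_m)e^{itH}\psi=\sum_{n<m}e^{i(2n+1)t}c_n\phi_n ,
\]
which is analytic in $t$. Since $e^{itH}\psi\to\psi$ as $t\to0$, we may apply the local
inverse of $\Psi$ and conclude that $t\mapsto e^{itH}\psi$ is analytic near $0$. That is,
for some $\tau>0$ and $g_j\in L^2$,
\[
 e^{itH}\psi=\sum_{j\geq0}t^jg_j\quad(|t|\leq\tau),\qquad
 A:=\sum_{j\geq0}\tau^j\|g_j\|<\infty .
\]
Pairing with $\phi_n$ and comparing Taylor coefficients gives
$|\jap{g_j,\phi_n}|=|c_n|(2n+1)^j/j!$. Multiplying by $\tau^j$ and summing over $j$, we get
$|c_n|e^{(2n+1)\tau}\leq A$.

Thus $|c_n|\leq Az^n$ with $z=e^{-2\tau}$. By the Cauchy--Schwarz inequality and
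\eqref{mehler},
\[
 \sum_n|c_n\phi_n(x)|\leq A\Big(\sum_nz^n\Big)^{1/2}\Big(\sum_nz^n\phi_n(x)^2\Big)^{1/2}
 \leq Ce^{-\alpha x^2},\qquad\alpha=\frac{1-z}{2(1+z)} .
\]
This bounds both $\psi$ and $\widehat\psi=\sum(-i)^nc_n\phi_n$. The integral
$(2\pi)^{-1/2}\int e^{i\zeta\xi}\widehat\psi(\xi)\,d\xi$ then converges locally uniformly
for $\zeta\in\C$, and it is the entire extension of $\psi$.
\end{proof}

\end{document}
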